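\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\HH{{\cal H}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fl{\mathfrak{l}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\gl{\mathfrak{gl}}
\def\spl{\mathfrak{sl}}
\def\spp{\mathfrak{sp}}
\def\tr{{\rm tr}}
\def\ord{{\rm ord}}
\def\si{\sigma}
\def\ot{\otimes}
\def\kb#1#2{|#1\rangle\langle#2|}
\def\qed{\hfill$\square$\par\medskip}
\def\sec#1{\par\bigskip\noindent{\bf#1}\ }
\def\stm#1#2{\par\medskip{\bf#1} \ {\it#2}\par\medskip}
\def\rf{\par\noindent\hangindent3.5ex\hangafter1 }
\begin{document}

\centerline{\Large Lie algebras generated by}\vspace{3pt}
\centerline{\Large translation-invariant spin Hamiltonians}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
The Lie algebra generated by the translation-invariant nearest-neighbour
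Hamiltonians on a $D$-dimensional periodic cubic lattice of $d$-level spins
is determined. It is the direct sum of the special linear algebras of all
momentum sectors and a center of dimension $D+1$, provided that all sides have
length at least $3$ and, for qubits, some side has length at least $5$.
For a ring of $L\ge3$ spins the algebra is determined for every $d$ and every
interaction range $r$. In particular, range $r$ gives all translation-invariant
Hamiltonians exactly when $r>L/2+L/(2p)$, where $p$ is the least odd prime factor
of $L$ (and $p=\infty$ if there is none). For these lattices this solves the
problem, left open by Kraus, Wolf and Cirac, of characterizing the spin
Hamiltonians that can be simulated under translational symmetry.
\smallskip

\noindent{\it Mathematics Subject Classification (2020):}
17B81, 17B10, 81Q93, 93B05}

\sec{1. Introduction.}
We begin by fixing the setting. Let $d\ge2$, and let
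$$
G=\Z_{L_1}\times\cdots\times\Z_{L_D},\qquad L_i\ge3,\qquad n=|G|,
$$
with standard generators $e_1,\dots,e_D$. The Hilbert space
$\HH=(\C^d)^{\ot G}$ has an orthonormal basis of {\bf words}, which are the
maps from $G$ to the set of {\bf letters} $\{0,\dots,d-1\}$. Write $T_q$ for the
translation by $q\in G$. The {\bf momentum sector} of a character $\chi$ of $G$
is $\HH_\chi=\{v\in\HH\,|\,T_qv=\chi(q)v\mbox{ for all }q\}$. The Lie algebra
of all translation-invariant operators and its derived algebra are
$$
\ft=\bigoplus_\chi\gl(\HH_\chi),\qquad \fs=\bigoplus_\chi\spl(\HH_\chi).
$$
For an operator $h$, put $\Sigma(h)=\sum_{q\in G}T_qhT_q^{-1}$. Let
$\fg\subset\ft$ be the complex Lie algebra generated by all $\Sigma(h)$ such that
$h$ acts on one of the edges $\{0,e_i\}$. This includes the {\bf on-site}
operators, for which $h$ acts on a single site. For a {\bf ring}, that is, for
$G=\Z_L$, and for $2\le r\le L$, let $\fg_r$ be generated by all $\Sigma(h)$
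such that $h$ acts on $\{0,\dots,r-1\}$. Thus $\fg_2=\fg$.

These algebras are closed under taking adjoints, and their skew-Hermitian parts
are the dynamical Lie algebras of control theory. So a Hamiltonian can be
simulated by switching among nearest-neighbour translation-invariant
Hamiltonians, with no access to individual sites, exactly when it lies in $\fg$.

Kraus, Wolf and Cirac [KWC] asked which Hamiltonians can be simulated under
translational symmetry. They answered the question for quadratic bosonic and
fermionic systems. For spins they showed, by taking traces against Casimir
operators, that nearest-neighbour interactions are not universal, and they stated
the full characterization as an open problem. Zimbor\'as, Zeier, Keyl and
Schulte-Herbr\"uggen [ZZKS] described $\ft$ for qubit rings and strengthened the
obstruction. Lastres, Pollmann and Moudgalya [LPM] bounded the codimension of such
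algebras from below by a rank argument. The general question is whether
these traces are the only obstructions, that is, whether $\fs\subset\fg$. This
property is called {\bf semi-universality}. It has been studied extensively for
symmetries acting site by site (cf.~[HLM,\,M1,\,M2]), where each local term is
itself symmetric and can be controlled separately. The terms are also separate
generators in the classification of [WKKB]. Here only their sum is available.

Our first result is as follows. We write $\ord(q)$ for the order of $q\in G$.

\stm{Theorem 1.1.}{Suppose that $d\ge3$, or that $L_i\ge5$ for some $i$. Then
$$\fg=\fs\oplus Z(\fg),\qquad \dim Z(\fg)=D+1.$$
An operator $X\in\ft$ belongs to $\fg$ if and only if there are constants
$c_0,\dots,c_D$ such that
$$
\tr(T_qX)=d^{\,n/\ord(q)}\Bigl(c_0+\sum_{i:\ e_i\in\Z q}c_i\Bigr)
\quad\mbox{for all }q\in G.\eqno(1.1)
$$}

Hence every translation-invariant unitary can be realized up to one phase on each
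momentum sector. It is enough to have the on-site operators and one generic
interaction along each axis. Indeed, $\spl_d\ot\spl_d$ is a cyclic
$\spl_d$-module, because no irreducible occurs in it with multiplicity greater than
its dimension. Theorem 1.1 also shows that further translation-invariant
generators enlarge $\fg$ only by their linear span. For rings we compute the
effect of longer ranges exactly. Let $\nu(L,r)-1$ be the number of pairs of
integers $(A,B)$ such that
$$
1\le A,B<r\le A+B,\qquad L=Au+Bv\ \mbox{ for some coprime }u,v\ge1.\eqno(1.2)
$$

\stm{Theorem 1.2.}{Let $G=\Z_L$ with $L\ge3$, and let $2\le r\le L$.

{\rm(i)} If $(d,L,r)\ne(2,4,2)$, then $\fg_r=\fs\oplus Z(\fg_r)$ and
$\dim Z(\fg_r)=\nu(L,r)$. In the excluded case,
$\fg_2\cong\spl_6\oplus\spl_4\oplus\spl_2\oplus\spl_2\oplus\C^2$.

{\rm(ii)} Let $p$ be the least odd prime factor of $L$, with $p=\infty$ if $L$ is
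a power of $2$. Then $\fg_r=\ft$ if and only if $r>L/2+L/(2p)$.}

The analogue of (1.1) for $\fg_r$ is (5.2) below. Small qubit rings were
computed in [ZZKS], and we treat them only for completeness. We do not treat
sides of length $2$, or qubit lattices with $D\ge2$ whose sides all have length
$3$ or $4$.

The proofs rest on two commutator and product calculations. One shows that each
sector is irreducible. The other lengthens a string of nilpotent operators until
it winds around the ring and has rank one on a sector. A classical theorem of
Cartan then identifies the algebra acting there. In higher dimensions we regard
each layer of the lattice as one large spin. The center is controlled by the
first-return maps of a rotation.

\sec{2. A criterion for semi-universality.}
In this section $\fa$ is a Lie algebra with $\fg\subset\fa\subset\ft$ which is
closed under adjoints. Then $\HH$ is a completely reducible $\fa$-module,
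$\fa'=[\fa,\fa]$ is semisimple, and $\fa=\fa'\oplus Z(\fa)$. The traceless on-site
operators form a copy of $\spl_d$ in $\fa'$. The weight of a word with respect to
this $\spl_d$ records how often each letter occurs. Every element of $\fa$ of
nonzero weight lies in $\fa'$.

Let $\xi_x$ be the word with letter $1$ at $x$ and $0$ elsewhere. The span $\Xi$
of the $\xi_x$ is a weight space of $\HH$. It is a regular representation of $G$,
so it meets every sector in a line.

\stm{Lemma 2.1.}{{\rm(i)} If $\Xi$ generates $\HH$ as an $\fa$-module, then every
$\HH_\chi$ is irreducible.

{\rm(ii)} Distinct sectors are not isomorphic as $\fa'$-modules.}

{\it Proof.} (i) The line $\Xi\cap\HH_\chi$ generates $\HH_\chi$. Being a full
weight space of $\HH_\chi$, it lies in one summand of any decomposition into
irreducibles.

(ii) On the edge $(0,e_i)$, consider $X=\Sigma(\kb{11}{10})$ and
$X'=\Sigma(\kb{01}{11})$. Both have nonzero weight, so they lie in $\fa'$. Since
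$L_i\ge3$, we have $X'X\xi_x=\xi_{x+e_i}$. Therefore $X'X$ acts on the weight
line $\Xi\cap\HH_\chi$ by $\chi(e_i)$, and the $\fa'$-module $\HH_\chi$ determines
$\chi$.\qed

If the sectors are irreducible, then $Z(\fa)$ acts on each by scalars. Suppose
in addition that $\HH_\psi\cong\HH_\chi^*$ as $\fa'$-modules. Then for every
Hermitian $Q\in\fa$ there is a constant $c$ such that, with multiplicities,
$$
{\rm Spec}(Q|_{\HH_\psi})=c-{\rm Spec}(Q|_{\HH_\chi}).\eqno(2.1)
$$
We shall mostly test this on $Q=\Sigma(\kb{00}{00})$, taken on the edge
$(0,e_1)$. This operator counts the edges in direction $e_1$ that carry two zeros.

\stm{Lemma 2.2.}{Suppose that the sectors are irreducible, and that $d\ge3$ or
$L_1\ge5$. Then $\HH_\psi\not\cong\HH_\chi^*$ as $\fa'$-modules for all
$\chi,\psi$.}

{\it Proof.} On a word with no nonzero letter, one nonzero letter, or at least
two, $Q$ takes the value $n$, $n-2$, or at most $n-3$, respectively. So the largest
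eigenvalue of $Q$ on $\HH_\chi$ has multiplicity $1$ if $\chi$ is trivial, and
$d-1$ otherwise.

Each free $G$-orbit of words contributes one dimension to every sector. If
$d\ge3$, the words with exactly one zero form $(d-1)^{n-1}>d-1$ free orbits, on
which $Q=0$. If $d=2$ and $L_1\ge5$, the words with zero sets $\{0\}$ and
$\{0,2e_1\}$ give two free orbits on which $Q=0$. In both cases the smallest
eigenvalue of $Q$ on $\HH_\psi$ has multiplicity greater than $d-1$. This
contradicts (2.1).\qed

We use the following part of Cartan's classification of irreducible linear Lie
algebras of infinite type; proofs are in [GQS,\,KN].

\medskip
(C) {\it Let $U$ be a complex vector space with $2\le\dim U<\infty$. If a Lie
subalgebra of $\gl(U)$ acts irreducibly and contains an operator of rank one, then
its derived algebra is $\spl(U)$, or $\spp(U)$ for a symplectic form on $U$.}
\medskip

The next proof follows the usual pattern of showing universality in each sector
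and then pairwise independence of the sectors (cf.~[HLM]).

\stm{Proposition 2.3.}{Suppose that $d\ge3$ or $L_1\ge5$, that $\Xi$ generates
$\HH$, and that for each $\chi$ some element of $\fa$ has rank one on $\HH_\chi$.
Then $\fa'=\fs$.}

{\it Proof.} By Lemma 2.1(i) and (C), the image of $\fa'$ on $\HH_\chi$ is
special linear or symplectic. Lemma 2.2 shows that $\HH_\chi$ is not self-dual, so
the image is $\spl(\HH_\chi)$. Thus exactly one simple ideal of $\fa'$ acts
nontrivially on $\HH_\chi$. If the same ideal acted on two sectors, they would be
isomorphic or dual, as every automorphism of $\spl(U)$ carries $U$ to $U$ or $U^*$.
Lemmas 2.1(ii) and 2.2 exclude this.\qed

\sec{3. Rings.}
The first two lemmas will be used again with a larger alphabet. Let $V$ be a
finite-dimensional space with an orthonormal basis of letters, one of which is
called $0$, and let $L\ge3$. For an operator $k$ on $V^{\ot m}$ with $m\le L$, let
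$S(k)$ be the sum of its $L$ cyclic translates on $V^{\ot L}$.

\stm{Lemma 3.1.}{Let $M\subset V^{\ot L}$ be a subspace containing all words with
at most one nonzero letter. Suppose that for all letters $b,c$ with $c\ne0$, there
are a letter $a\ne0$ and an operator $k$ on $V\ot V$ such that
$$
k(|a\rangle\ot|0\rangle)=|b\rangle\ot|c\rangle,\qquad
k(|0\rangle\ot V)=0,\qquad S(k)M\subset M.
$$
Then $M=V^{\ot L}$.}

{\it Proof.} We show by induction on $s\le L$ that $M$ contains every word whose
nonzero letters lie in $s$ consecutive sites. The case $s=1$ is assumed. Let $w$ be
supported on the sites $1,\dots,s+1$, where $s<L$ and $w_{s+1}\ne0$. Choose $a,k$
for $(b,c)=(w_s,w_{s+1})$, and obtain $w'$ from $w$ by replacing these two letters
with $(a,0)$. Then $w'\in M$. The translate of $k$ on $(j,j+1)$ kills $w'$ unless
$1\le j\le s$. It gives $w$ for $j=s$, and a combination of words supported on
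$1,\dots,s$ for $j<s$. Hence $w\in M$.\qed

\stm{Lemma 3.2.}{Let $m<L$, and let $u_1,\dots,u_m,k_1,k_2$ be operators on $V$
with $k_2u_j=u_jk_2=0$ for all $j$. Then
$$
[S(k_1\ot k_2),\,S(u_1\ot\cdots\ot u_m)]
=S(u_1\ot\cdots\ot u_{m-1}\ot[k_1,u_m]\ot k_2).
$$}

{\it Proof.} Fix the position of the string $u_1\ot\cdots\ot u_m$. If the factor
$k_2$ of a translate of $k_1\ot k_2$ falls on the string, both products vanish.
The only other translate meeting the string has $k_1$ on its last site.\qed

For the rest of this section $G=\Z_L$ and $V=\C^d$, so that $S=\Sigma$. We write
$\HH_z$ for the sector on which $T_1$ acts by $z$.

\stm{Proposition 3.3.}{We have $\fs\subset\fg_r$ unless $(d,L,r)=(2,4,2)$. In that
case $[\fg_2,\fg_2]\cong\spl_6\oplus\spl_4\oplus\spl_2\oplus\spl_2$.}

{\it Proof.} Let $M$ be the $\fg$-module generated by $\Xi$. Applying
$S(\kb b1)$ to the words $\xi_x$, we get all words with at most one nonzero letter.
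Lemma 3.1, with $a=1$ and $k=\kb b1\ot\kb c0$, gives $M=\HH$. So all sectors are
irreducible, and it remains to find operators of rank one.

We record one observation. If $w,w'$ are aperiodic words of length $L$ and $P_z$ is
the projection onto $\HH_z$, then
$$
S(\kb{w'}{w})P_z=L\,P_z\kb{w'}{w}P_z\quad\mbox{has rank one.}\eqno(3.1)
$$

{\bf Case 1}: $d\ge3$. Start from $S(\kb20)$ and apply Lemma 3.2 repeatedly with
$k_1=\kb22$ and $k_2=\kb20$. This gives $S(\kb20^{\ot(L-1)})\in\fg$. One more
application, with $k_1=\kb22$ and $k_2=\kb11$, gives
$S(\kb{2\cdots21}{0\cdots01})\in\fg$. By (3.1) this has rank one on every sector,
and Proposition 2.3 applies.

{\bf Case 2}: $d=2$. Put $\si=\kb10$, $N=\kb11$ and $Z=\kb11-\kb00$. Lemma 3.2 with
$k_1\ot k_2=N\ot\si$ shows that
$$
E_m:=S(\si^{\ot m})\in\fg\quad\mbox{for }1\le m\le L.
$$
The operator $E_L$ has rank one on $\HH_1$. For $z\ne1$, the number of ones in
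$\HH_z$ lies between $1$ and $L-1$. The two extreme weight spaces are spanned by
$$
v_z=\sum_xz^{-x}\xi_x,\qquad v'_z=\sum_xz^{-x}\eta_x,
$$
where $\eta_x$ is the word whose only zero is at $x$. So an operator which raises
the number of ones by $L-2$ has rank one on $\HH_z$ as soon as it does not kill
$v_z$. Now $E_{L-2}\xi_x=\eta_{x-1}+\eta_{x+1}$, and therefore
$$
E_{L-2}v_z=(z+z^{-1})v'_z.\eqno(3.2)
$$
This settles every sector except $z=\pm i$, which occurs only when $4$ divides $L$.

Suppose that $4$ divides $L$ and $L\ge8$. Put
$Y_b=S(\si\ot\si\ot Z\ot\si^{\ot b})$. Lemma 3.2 gives
$Y_1=[E_3,S(\si^*\ot\si)]\in\fg$. For $1\le b\le L-5$ we have
$$
[S(N\ot\si),Y_b]=Y_{b+1}-E_{b+3}.
$$
Indeed, the calculation of Lemma 3.2 acquires just one more term, in which the
factor $\si$ of $N\ot\si$ falls on $Z$; here $N\si=\si$, $\si N=0$ and
$\si Z=-\si$. Thus $Y_{L-4}\in\fg$. This string has length $L-1$, and it kills
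$\xi_x$ unless $x$ is the site of $Z$ or the site left uncovered. Hence
$$
Y_{L-4}\xi_x=\eta_{x-3}-\eta_{x+3},\qquad Y_{L-4}v_z=(z^{-3}-z^3)v'_z,
$$
which is nonzero for $z=\pm i$. Proposition 2.3 now covers all $L\ge5$.

For $L=3$ the sectors have dimensions $4,2,2$, and each carries an operator of rank
one. The spectrum $3,1,0,0$ of $Q$ on $\HH_1$ is not symmetric. By (C) and (2.1)
the images of $\fg'=[\fg,\fg]$ are $\spl_4,\spl_2,\spl_2$. They come from distinct
simple ideals by Lemma 2.1(ii).

For $L=4$, the spectra of $Q$ on $\HH_1$ and $\HH_{-1}$ are $4,2,1,0,0,0$ and
$2,1,0,0$. In the same way the images there are $\spl_6$ and $\spl_4$. Each of
$\HH_{\pm i}$ is the spin-one module of the on-site $\spl_2$. The two-site operators
have spin at most two, and their spin-two component is generated by $\si\ot\si$.
By (3.2), $E_2$ vanishes on $\HH_{\pm i}$. So the generators of $\fg_2$ act there
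through the scalars and the spin-one component of $\gl(\HH_{\pm i})$, which is the
on-site $\spl_2$. Lemma 2.1(ii) again separates the two copies of $\spl_2$.

Finally let $L=4$ and $r\ge3$. The operator $S(\si\ot\si\ot N)$ sends $\xi_x$ to
$\eta_{x+1}$, so it has rank one on $\HH_{\pm i}$, and both images are $\spl_3$.
These two modules are not isomorphic by Lemma 2.1(ii). They are not dual by (2.1),
since $S(\kb{000}{000})$ has spectrum $1,0,0$ on each.\qed

\sec{4. Lattices of higher dimension.}
We now prove Theorem 1.1. If $d=2$, order the factors so that $L_1\ge5$. We first
show that $\fs\subset\fg$, by induction on $D$. The case $D=1$ is Proposition 3.3.

Let $D\ge2$, and write $G=G'\times\Z_L$ with $L=L_D$. Then $\HH=V^{\ot L}$, where
$V=(\C^d)^{\ot G'}$ is the space of one layer. Let $V=\bigoplus_\alpha V_\alpha$ be
its decomposition into sectors, with $V_1$ the trivial sector, and put
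$\fl=\bigoplus_\alpha\spl(V_\alpha)$. The map $X\mapsto S(X)$ is a Lie homomorphism
on $\gl(V)$, so the inductive hypothesis gives $S(\fl)\subset\fg$. It follows that
$$
\fc=\{k\in{\rm End}(V\ot V)\,|\,S(k)\in\fg\}
$$
is an $\fl$-module for the diagonal action.

There are at least six aperiodic necklaces of length $L_1$ in $d$ letters.
Extending them by zeros gives six free $G'$-orbits of words. Hence
$$
\dim V_\alpha\ge6\quad\mbox{for all }\alpha.\eqno(4.1)
$$
Fix an orthonormal basis of $V$ in which every vector lies in a sector and is a
weight vector for the on-site $\spl_d$. It contains, up to scalars, the zero word
$o$ and, for each $\alpha$, the vector
$a_\alpha=\sum_{x\in G'}\alpha(x)^{-1}\xi_x$. These basis vectors will be the
letters in Lemmas 3.1 and 3.2, with $o$ in the role of $0$.

\stm{Lemma 4.1.}{Let $u\in V_\beta$, $u'\in V_\gamma$, $v\in V_\alpha$ and
$v'\in V_\delta$, where $\beta\gamma=\alpha\delta$. If $v,v'$ are linearly
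independent and orthogonal to both $u$ and $u'$, then
$\kb uv\ot\kb{u'}{v'}\in\fc$.}

{\it Proof.} Put $\si=\kb10$ and $\tau=\kb ji$ on $\C^d$, where $(i,j)=(1,0)$ if
$d=2$, and $(i,j)=(0,2)$ if $d\ge3$. Let $\si_x,\tau_x$ be these operators at the
site $x\in G'$. Then $K=\sum_{x\in G'}\si_x\ot\tau_x$ belongs to $\fc$.

\medskip
{\bf Claim}. The vector $\si_0a_\alpha$ has a nonzero component in $V_\beta$.
\medskip

Apply $\sum_{y\in G'}\beta(y)^{-1}T_y$ to $\si_0a_\alpha$. For $x\ne0$, the word
with ones at $0$ and $x$ has coefficient
$\alpha(x)^{-1}+\beta(x)^{-1}\alpha(x)$. If these all vanished, then
$\beta(x)=-\alpha(x)^2$ for all $x\ne0$. Taking $x=e_1$ and $x=2e_1$ gives
$\alpha(e_1)^4=-\alpha(e_1)^4$, which is absurd. The claim follows.

Let $a$ be the basis vector proportional to $a_\alpha$. Choose a basis vector
$b\in V_\beta$ with $\langle b|\si_0|a\rangle\ne0$. Likewise, let $f\in V_\delta$ be
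the basis vector formed from the words with one letter $j$ and all other letters
$i$. The claim, with the letters renamed, gives a basis vector $c\in V_\gamma$ with
$\langle c|\tau_0|f\rangle\ne0$. As $\beta\gamma=\alpha\delta$, the coefficient of
the matrix unit $\kb ba\ot\kb cf$ in $K$ is
$$
|G'|\,\langle b|\si_0|a\rangle\langle c|\tau_0|f\rangle\ne0.
$$
If $d=2$, then $a,b,c,f$ contain $1$, $2$, $|G'|-2$, $|G'|-1$ ones, respectively, and
$|G'|\ge5$. If $d\ge3$, their nonzero letters are $1$, $11$, $22$, $2$. In both cases
the four vectors are distinct, and
$$
\langle c|\si_x|a\rangle=\langle b|\si_x|f\rangle=\langle c|\si_x|f\rangle=0
\quad\mbox{for all }x.\eqno(4.2)
$$

Consider the Cartan subalgebra of $\fl$ which is diagonal in our basis. The above
matrix unit has weight
$\varepsilon_b+\varepsilon_c-\varepsilon_a-\varepsilon_f$. Two formal expressions of
this kind define the same weight only if the coefficients of their difference are
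constant on each sector. That difference has at most four positive and at most four
negative coefficients, so by (4.1) it is then zero. Thus the only other matrix units
of this weight arise by exchanging $b$ with $c$, or $a$ with $f$, or both. By (4.2)
they do not occur in $K$. Taking a weight component of $K$, we obtain
$\kb ba\ot\kb cf\in\fc$.

The intersection of $\fc$ with
$V_\beta\ot V_\alpha^*\ot V_\gamma\ot V_\delta^*$ is stable under
$\prod_\lambda GL(V_\lambda)$, since it is an $\fl$-module and the center of this
group acts by scalars. Consider configurations of two independent vectors and two
independent covectors annihilating them, all in the prescribed sectors. The group
acts transitively on these, because each configuration is part of a basis adapted to
the sectors and its dual basis. This proves the lemma when $u,u'$ are independent.
If they are nonzero and proportional, write $u'=(u'+y)-y$, where $y\in V_\gamma$ is
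orthogonal to $v,v'$ and independent of $u$.\qed

We can now verify the hypotheses of Proposition 2.3. All the choices of basis
vectors below are possible by (4.1).

Let $M$ be the $\fg$-module generated by $\Xi$. It contains the words in $V^{\ot L}$
with one entry $a_\alpha$ and all other entries $o$. Applying $S(\kb b{a_\alpha})$,
for the other basis vectors $b\in V_\alpha$, shows that $M$ contains all words with
at most one entry different from $o$. Now let $b\in V_\beta$ and $c\in V_\gamma$ be
basis vectors with $c\ne o$. If $b\ne o$, choose a basis vector
$a\in V_{\beta\gamma}$ different from $o,b,c$, and put $k=\kb ba\ot\kb co$. If $b=o$,
choose basis vectors $o'\in V_1$ different from $o,c$, and $a\in V_\gamma$ different
from $o,o',c$, and put
$$
k=\kb{o+o'}a\ot\kb c{o-o'}\;-\;\kb{o'}a\ot\kb co.
$$
In both cases $k\in\fc$ by Lemma 4.1, and $k$ satisfies the conditions of Lemma 3.1.
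Hence $M=\HH$.

Next choose distinct basis vectors $b_1,b_2,b_3\in V_1$ different from $o$. By Lemma
4.1, $\fc$ contains
$$
\kb{b_1}{b_2}\ot\kb{b_3}o\qquad\mbox{and}\qquad\kb{b_1}{b_3}\ot\kb{b_2}o.
$$
Start from $S(\kb{b_2}o)\in\fg$, and apply Lemma 3.2 with these two operators
alternately. We get
$$
S\bigl(\kb{b_1}o^{\ot(L-2)}\ot\kb bo\bigr)\in\fg
\quad\mbox{for some }b\in\{b_2,b_3\}.
$$
Given $\alpha$, choose distinct basis vectors $c,f\in V_\alpha$ different from
$o,b_1,b_2,b_3$. A last application of Lemma 3.2, with
$\kb{b_1}b\ot\kb cf\in\fc$, gives
$$
S(\kb{b_1\cdots b_1c}{o\cdots of})\in\fg.
$$
Both words are aperiodic and transform under $G'$ by $\alpha$. As in (3.1), this
operator has rank one on every sector whose character restricts to $\alpha$ on $G'$.
Proposition 2.3 gives $\fs\subset\fg$, and the induction is complete.

It remains to compute the center. Since $[\ft,\ft]=\fs$, the algebra $\fg$ is the sum
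of $\fs$ and the span of its generators. The operators $T_q$ span the center of
$\ft$, so the map $X\mapsto(\tr(T_qX))_{q\in G}$ identifies $\ft/\fs$ with the
functions on $G$. Suppose that $h$ acts on a set of sites $W$. Let $\pi_q$ be the
{\bf first-return permutation} of $W$, which sends $x$ to the first of
$x+q,x+2q,\dots$ lying in $W$. Let $P(\pi_q)$ be the corresponding permutation of
tensor factors, and let $c(q)$ be the number of cosets of $\Z q$ which miss $W$. Then
$$
\tr(T_q\Sigma(h))=n\,d^{\,c(q)}\,\tr(P(\pi_q)h).\eqno(4.3)
$$
Indeed, the partial trace of a permutation operator over one site deletes that site
from its cycle, and gives a factor $d$ if the site is a fixed point.

Take $W=\{0,e_i\}$. If $e_i\in\Z q$, then $\pi_q$ is the transposition and
$c(q)=n/\ord(q)-1$. Otherwise $\pi_q$ is the identity and $c(q)=n/\ord(q)-2$. The
identity and the swap are linearly independent operators. So the functions (4.3)
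span exactly the functions in (1.1). Evaluation at $q=0,e_1,\dots,e_D$ shows that
this space has dimension $D+1$. This proves Theorem 1.1.

\sec{5. Interactions of longer range.}
We return to $G=\Z_L$ and take $W=\{0,\dots,r-1\}$. The sectors are irreducible, so
$Z(\fg_r)$ acts on them by scalars and maps isomorphically onto the image of $\fg_r$
in $\ft/\fs$. This image is spanned by the images of the generators. By (4.3),
$$
\dim Z(\fg_r)=\dim{\rm span}\{P(\pi_q)\,|\,q\in\Z_L\}.\eqno(5.1)
$$

If $\gcd(q,L)\ge r$, then the sites of $W$ lie in distinct cosets of $\Z q$, and
$\pi_q$ is the identity. To describe the other cases, let $1\le A,B<r\le A+B$, and
define a permutation of $W$ by
$$
\pi_{A,B}(x)=\left\{\begin{array}{ll}
x+A&\mbox{if }\ x<r-A,\\
x+A-B&\mbox{if }\ r-A\le x<B,\\
x-B&\mbox{if }\ x\ge B.\end{array}\right.
$$
The next lemma is a form of the three-gap theorem [Sl,\,So]. We include a proof
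because we need it when $q$ and $L$ are not coprime.

\stm{Lemma 5.1.}{The residues $q$ with $\gcd(q,L)<r$ correspond bijectively to the
quadruples $(A,B,u,v)$ satisfying $(1.2)$. Under this correspondence,
$\pi_q=\pi_{A,B}$.}

{\it Proof.} Let $\Lambda_q=\{(y,t)\in\Z^2\,|\,y\equiv tq\ ({\rm mod}\ L)\}$. These
are exactly the sublattices of index $L$ which project onto $\Z$ in the second
coordinate. For a quadruple as in (1.2), the vectors $(A,v)$ and $(-B,u)$ therefore
form a basis of $\Lambda_q$ for a unique $q$. Projecting to the first coordinate
gives $\gcd(q,L)=\gcd(A,B)<r$.

Conversely, suppose that $\gcd(q,L)<r$, and take $0<q<L$. Start with the basis
$(q,1),(q-L,1)$, for which $A+B=L\ge r$. As long as $\max(A,B)\ge r$, we have
$A\ne B$, because $\gcd(A,B)<r$. Replace the basis vector belonging to the larger of
$A,B$ by the sum of the two vectors. The new value of $A+B$ is the old maximum, so it
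is still at least $r$. The process ends with a quadruple satisfying (1.2).

The first return of $x\in W$ is $x+y$, where
$(y,t)=i(A,v)+j(-B,u)$ has the least $t>0$ subject to $x+y\in W$. Since
$|y|<r\le A+B$, the integers $i,j$ cannot have opposite signs. Hence $i,j\ge0$. If
$x<r-A$, then $x<B$, which forces $i\ge1$, and $(i,j)=(1,0)$ is admissible. If
$x\ge B$, then $x+A\ge r$, which forces $j\ge1$, and $(0,1)$ is admissible. In the
remaining case $i,j\ge1$, and $(1,1)$ is admissible. Thus $\pi_q=\pi_{A,B}$. Moreover,
$0$ returns to $A$ at time $v$, and $B$ returns to $0$ at time $u$. So $q$ determines
the quadruple.\qed

\stm{Lemma 5.2.}{The identity and the operators $P(\pi_{A,B})$, for
$1\le A,B<r\le A+B$, are linearly independent on $(\C^d)^{\ot r}$.}

{\it Proof.} Restrict to the span of the words $\xi_x$, $x\in W$. It suffices to treat
the resulting $r\times r$ permutation matrices. Call the positions $(x,x+\delta)$ the
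$\delta$-th diagonal. The matrix of $\pi_{A,B}$ consists of the whole $A$-th
diagonal, the whole $(-B)$-th diagonal, and the segment $r-A\le x<B$ of the
$(A-B)$-th diagonal. This segment is nonempty exactly when $A+B>r$. It never contains
the first position of its diagonal, since on it $x\ge1$ and $x+A-B\ge r-B\ge1$.

For fixed $\delta=A-B$, the nonempty segments increase strictly with $A$. Their
indicator functions and that of the whole diagonal are therefore linearly
independent. So in any linear relation, the matrices with $A+B>r$ have coefficient
zero. The remaining matrices are the $r$ cyclic rotations of $W$, including the
identity, and these have disjoint supports.\qed

By (5.1) and Lemmas 5.1 and 5.2, $\dim Z(\fg_r)$ is the number of distinct
permutations $\pi_q$, and this number is $\nu(L,r)$. With Proposition 3.3 this proves
Theorem 1.2(i). Formula (4.3) also gives a test for membership. If
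$(d,L,r)\ne(2,4,2)$, then $X\in\ft$ belongs to $\fg_r$ if and only if
$$
d^{-\max(\gcd(q,L)-r,\,0)}\,\tr(T_qX)\quad\mbox{depends only on }\pi_q.\eqno(5.2)
$$

We finish with Theorem 1.2(ii). Put $r_0=L/2+L/(2p)$, which is an integer with
$2\le r_0<L$. The algebras $\fg_r$ increase with $r$, and the excluded triple
$(2,4,2)$ has $r=r_0$. So it suffices to show that $q\mapsto\pi_q$ is not injective
for $r=r_0$, and is injective for $r>r_0$.

Let $r=r_0$. If $L$ is a power of $2$, then $\pi_0$ and $\pi_{L/2}$ are both the
identity. Otherwise, put $A=L/p$ and $B=A(p-1)/2$, so that $A+B=r_0$. Both
$(u,v)=(1,2)$ and $(u,v)=((p+1)/2,1)$ satisfy (1.2). By Lemma 5.1, two different
residues have the same first-return permutation.

Now let $r>r_0$. For $q\ne0$ we have $\gcd(q,L)\le L/2<r$, so $\pi_q$ is some
$\pi_{A,B}$ and is not the identity. Suppose that two quadruples have the same pair
$(A,B)$. Write $g=\gcd(A,B)$, and put $a=A/g$, $b=B/g$ and $\ell=L/g$. The two
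solutions of $\ell=au+bv$ have values of $u$ which differ by a nonzero multiple of
$b$. Hence
$$
\ell\ge a(b+1)+b\ge2(a+b)-1.
$$
On the other hand, $2(a+b)\ge2r/g>\ell$. So $\ell=2(a+b)-1$ is an odd divisor of $L$
greater than $1$. This is impossible if $L$ is a power of $2$. Otherwise $\ell\ge p$,
and
$$
r\le A+B=\frac L2+\frac L{2\ell}\le r_0,
$$
a contradiction. This proves Theorem 1.2(ii).

\bigskip
\centerline{\bf References}
{\small\parskip4pt
\rf [GQS] V.~Guillemin, D.~Quillen and S.~Sternberg, The classification of the
irreducible complex algebras of infinite type, {\it J.~Analyse Math.} {\bf18} (1967),
107--112.
\rf [HLM] A.~Hulse, H.~Liu and I.~Marvian, A framework for semi-universality:
semi-universality of 3-qudit $SU(d)$-invariant gates, arXiv:2407.21249.
\rf [KN] S.~Kobayashi and T.~Nagano, On filtered Lie algebras and geometric
structures III, {\it J.~Math.~Mech.} {\bf14} (1965), 679--706.
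\rf [KWC] C.~V.~Kraus, M.~M.~Wolf and J.~I.~Cirac, Quantum simulations under
translational symmetry, {\it Phys.~Rev.~A} {\bf75} (2007), 022303.
\rf [LPM] M.~Lastres, F.~Pollmann and S.~Moudgalya, Non-universality from conserved
superoperators in unitary circuits, arXiv:2409.11407.
\rf [M1] I.~Marvian, Restrictions on realizable unitary operations imposed by
symmetry and locality, {\it Nature Phys.} {\bf18} (2022), 283--289.
\rf [M2] I.~Marvian, Theory of quantum circuits with Abelian symmetries,
arXiv:2302.12466.
\rf [Sl] N.~B.~Slater, Gaps and steps for the sequence $n\theta$ mod $1$,
{\it Proc.~Cambridge Philos.~Soc.} {\bf63} (1967), 1115--1123.
\rf [So] V.~T.~S\'os, On the distribution mod $1$ of the sequence $n\alpha$,
{\it Ann.~Univ.~Sci.~Budapest.~E\"otv\"os Sect.~Math.} {\bf1} (1958), 127--134.
\rf [WKKB] R.~Wiersema, E.~K\"okc\"u, A.~F.~Kemper and B.~N.~Bakalov, Classification
of dynamical Lie algebras for translation-invariant 2-local spin systems in one
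dimension, arXiv:2309.05690.
\rf [ZZKS] Z.~Zimbor\'as, R.~Zeier, M.~Keyl and T.~Schulte-Herbr\"uggen, A dynamic
systems approach to fermions and their relation to spins, {\it EPJ Quantum Technol.}
{\bf1} (2014), 11.
\par}

\end{document}
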